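# Ergodicity of McKean–Vlasov equations under weak confinement: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butkovsky proved that a diffusion with $x\cdot b\le -r|x|$ at infinity remains ergodic under small mean-field perturbations. We determine how far this confinement can be weakened. For unit noise in $\mathbb R^d$ and a small interaction that is Lipschitz in total variation, $x\cdot b(x,\mu)\le -r$ suffices if $r>(d+1)/2$. Every initial law then converges to a unique equilibrium, with optimal rate $t^{-(r-d/2)}$ under a tail condition. If $d/2<r\le (d+1)/2$, arbitrarily weak interactions can destroy uniqueness, although the linear diffusion is ergodic. For weighted interactions, the threshold is given by an exact integral test.

## 1. Introduction

Consider
$$dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t).\tag{1}$$

### Previous results

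Butkovsky [5, Theorem 3.1] took $\sigma=I$ and $b=b_1(x)+\varepsilon b_2(x,\mu)$, with Lipschitz coefficients, bounded $b_2$, and $x\cdot b_1(x)\le-r|x|$ for large $|x|$. For small $\varepsilon$ he obtained a unique invariant law and exponential convergence in total variation from initial laws with an exponential moment.

There are several extensions in the exponential regime.

- Eberle, Guillin and Zimmer [8] allow unbounded interactions and give explicit Kantorovich contraction rates.
- Bogachev, Röckner and Shaposhnikov [3] allow measurable drifts that are Lipschitz in weighted total variation, under a geometric Lyapunov condition $\mathcal LV\le C-cV$.
- Wang [17] treats non-dissipative, singular and reflecting equations.

Hua, Wang and Xie [12] recently gave a principle that transfers exponential or polynomial rates from the equation frozen at an equilibrium to (1). It assumes ergodic and derivative estimates for the frozen semigroup, and $L^1$-smallness of a kernel built from them. Their two worked models are linearly confined.

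For *linear* diffusions with unit noise, $x\cdot b\le-r$ with $r>d/2$ already gives ergodicity. See [16, 6] for subgeometric rates and [4] for lower bounds. To my knowledge, it was not known which conditions of this kind guarantee ergodicity of (1) for small interactions. We answer this question.

### Setting

Fix a smooth, radial, 1-Lipschitz function $\langle x\rangle\ge1$ with $\langle x\rangle=|x|$ for $|x|\ge2$ and $\langle x\rangle\le 2$ otherwise. For $m\ge0$, put $\|\xi\|_m=\int\langle x\rangle^m\,d|\xi|$, so that $\|\cdot\|_0$ is total variation. Let $\mathcal P_m$ be the probability measures with finite $m$-th moment.

Throughout, $\sigma$ is a Lipschitz $d\times d$ matrix and $A=\sigma\sigma^{T}$ satisfies $\Lambda^{-1}I\le A\le\Lambda I$. The drift $b:\mathbb R^d\times\mathcal P_m\to\mathbb R^d$ is Borel, and $|b(x,\mu)|\le B(|x|)$ for some finite nondecreasing function $B$. Solutions are weak solutions with laws in $\mathcal P_m$.

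We assume one of the following, for all $\mu$ and all $|x|\ge M$, where $M\ge2$:
$$2x\cdot b(x,\mu)+\operatorname{tr}A(x)+\alpha\,\frac{x\cdot A(x)x}{|x|^2}\le0\qquad(\alpha>0),\tag{P}$$
$$x\cdot b(x,\mu)\le-r|x|^p\qquad(r>0,\ 0<p\le1).\tag{S}$$
For $\sigma=I$, condition (P) says $x\cdot b\le-r$, with $\alpha=2r-d$.

The interaction satisfies
$$|b(x,\mu)-b(x,\nu)|\le\kappa\,\omega(\langle x\rangle)\,\|\mu-\nu\|_m.\tag{L}$$
Here $\omega:[1,\infty)\to(0,\infty)$ is smooth, and $\omega(R')/\omega(R)$ is bounded above and away from zero for $R\le R'\le2R$. Fix $q\ge0$ with $\omega(R)=O(R^q)$. Section 4 shows that (1) is well posed for $\mu_0\in\mathcal P_{m+q}$. When $m=q=0$, this means every initial law.

The *data* are $d,\sigma,B,M,m,\omega$ and the constants in (P) or (S). Constants $c,C>0$ depend only on the data and on fixed exponents.

### New results

**Theorem 1 (polynomial regime).** Assume (P), (L), $m<\alpha$, and
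$$\int_1^\infty\omega(R)\,R^{m-\alpha}\,dR<\infty.\tag{2}$$
There is $\kappa_0>0$, depending only on the data, such that the following hold for $\kappa\le\kappa_0$.

(a) Equation (1) has exactly one invariant law $\pi\in\mathcal P_m$.

(b) Every solution satisfies $\|\mu_t-\pi\|_m\to0$.

(c) If $m<l\le\alpha$ and $\mu_0(\langle x\rangle\ge R)\le KR^{-l}$ for all $R\ge1$, then
$$\|\mu_t-\pi\|_m\le CK(1+t)^{-(l-m)/2}.$$

**Theorem 2 (sharpness).** Let $\sigma=I$, $d\ge1$ and $0\le m<\alpha$.

(a) If (2) fails, there are $b_1,b_2$, smooth in $x$, with the following property. For **every** $\varepsilon\in(0,1]$, the drift $b_1(x)+\varepsilon b_2(x,\mu)$ satisfies (P) and (L), with $\kappa=\varepsilon$ and data independent of $\varepsilon$, and (1) has at least two invariant laws in $\mathcal P_m$.

(b) The rate $t^{-(\alpha-m)/2}$ cannot be improved, even for $\kappa=0$ and $\mu_0=\delta_0$.

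For $\sigma=I$ and $x\cdot b\le-r$, we obtain these exact thresholds.

| Bound on $\lvert b(x,\mu)-b(x,\nu)\rvert$ | Small $\kappa$ guarantees ergodicity if and only if |
|---|---|
| $\kappa\langle x\rangle^{-1}\Vert\mu-\nu\Vert_0$ | $r>d/2$ |
| $\kappa\Vert\mu-\nu\Vert_0$ | $r>(d+1)/2$ |
| $\kappa\langle x\rangle^{q}\Vert\mu-\nu\Vert_m$ | $r>(d+1+q+m)/2$ |

The same method covers the range between (P) and Butkovsky's condition.

**Theorem 3 (stretched exponential regime).** Assume (S) and (L), with any $m$ and $\omega$, and fix $\lambda>0$. There is $\kappa_0>0$, depending only on the data and $\lambda$, such that for $\kappa\le\kappa_0$ statements (a) and (b) of Theorem 1 hold, and
$$\|\mu_t-\pi\|_m\le C\,\mu_0\big(e^{\lambda\langle x\rangle^p}\big)\exp\big(-c\,t^{p/(2-p)}\big).$$

The theorem in [5] is stated for interactions that are Lipschitz in the truncated Wasserstein distance $\rho_2\le W_2$, with cost $|x-y|^2\wedge1$. Its proof uses (L) with $m=0$ and $\omega=1$. These hypotheses differ, because in general one only has $\rho_2^2\le\frac12\|\cdot\|_0$. The next result contains the statement of [5] as written and extends it to $W_2$.

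**Theorem 4.** Let $\sigma=I$ and $b=b_1+\varepsilon b_2$ on $\mathbb R^d\times\mathcal P_2$. Suppose $b_2$ is bounded, $x\cdot b_1(x)\le-r|x|$ for $|x|\ge M$, and
$$|b_1(x)-b_1(y)|+|b_2(x,\mu)-b_2(y,\nu)|\le L\big(|x-y|+W_2(\mu,\nu)\big).$$
For all sufficiently small $\varepsilon$, there is a unique invariant law $\pi$, and every solution satisfies
$$W_2(\mu_t,\pi)+\|\mu_t-\pi\|_0\le C\mu_0(e^{|x|})e^{-ct}.$$

We do not optimize $\kappa_0$. Nor do we treat the locally unbounded drifts or law-dependent Lyapunov conditions allowed in some of the papers above.

The main new step is Proposition 9. It shows that changing the drift by $h$ on the shell $|x|\asymp R$ changes the law by at most $ChR^{1+m-\alpha}$ in $\|\cdot\|_m$, uniformly in time. Summing over dyadic shells gives (2). No gradient estimate for the semigroup is needed.

## 2. Uniform estimates for linear equations

Let $\mathcal B$ be the class of Borel drifts $a(t,x)$ that satisfy $|a|\le B(|x|)$ and whichever of (P), (S) is assumed. This class is closed under time shifts. It is also closed under patching two drifts along a Borel subset of space-time.

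Put $\mathcal L=a\cdot\nabla+\frac12\operatorname{tr}(A\nabla^2)$. For $|x|\ge2$,
$$\mathcal L|x|^j=\frac j2|x|^{j-2}\Big(2x\cdot a+\operatorname{tr}A+(j-2)\frac{x\cdot Ax}{|x|^2}\Big).\tag{3}$$
Hence $\mathcal L\langle x\rangle^j\le C_j\langle x\rangle^{j-2}$ for all $j\ge0$, which excludes explosion. By Girsanov's theorem and localization [15], each $a\in\mathcal B$ defines a strong Markov process, unique in law. We write $P^a_{s,t}$ for its kernels. Two such processes with the same initial law have equivalent laws on bounded time intervals.

All estimates below are uniform over $\mathcal B$. Itô's formula is always applied with localization and Fatou's lemma.

Induction over even $j$, followed by Jensen's inequality, gives
$$E_{s,x}\langle X_{s+T}\rangle^j\le C_j\big(\langle x\rangle+\sqrt T\big)^j,\qquad j\ge0.\tag{4}$$
Under (P), formula (3) gives $\mathcal L\langle x\rangle^{\alpha+2}\le C$. Optional stopping and induction on $J$ give, respectively,
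$$P_{s,x}\Big(\sup_{[s,s+T]}\langle X\rangle\ge R\Big)\le\frac{\langle x\rangle^{\alpha+2}+CT}{R^{\alpha+2}},\tag{5}$$
$$E_{0,0}\langle X_t\rangle^{\alpha+2J}\le C_J(1+t)^J,\qquad J=1,2,\dots\tag{6}$$

We also use an elementary consequence of integrating tails. If a probability measure $\nu$ satisfies $\nu(\langle x\rangle\ge R)\le KR^{-l}$ for $R\ge1$, and $0\le j<l<j'$, then
$$\int\langle x\rangle^j\min\{1,\langle x\rangle/S\}^{j'-j}\,d\nu\le CKS^{j-l},\qquad S\ge1.\tag{7}$$

Define Lyapunov functions as follows.

- Under (P), fix $k$ with $\max(\alpha,m+2)<k<\alpha+2$, which is possible because $m<\alpha$. Put $V=\langle x\rangle^k$ and $\psi=\langle x\rangle^{k-2}$.
- Under (S), we may decrease $\lambda$ so that $4\lambda\le r/\Lambda$. Put $V=e^{\lambda\langle x\rangle^p}$, $\psi=\langle x\rangle^{2p-2}V$ and $\rho=p/(2-p)$.

In both cases $\psi\to\infty$ at infinity, and (3) with the chain rule gives
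$$\mathcal LV\le C-c\psi,\qquad \mathcal L\psi\le C\psi.\tag{8}$$
Under (S), these inequalities remain valid with $2\lambda$ or $4\lambda$ in place of $\lambda$.

**Lemma 5 (change of drift).** Let $a,\tilde a\in\mathcal B$, and start both processes with law $\nu$ at time $s$. Put $H=\int_s^t|a-\tilde a|^2(v,X_v)\,dv$. If $u(X_t)$ is integrable under both laws, then
$$|\nu(P^a_{s,t}-P^{\tilde a}_{s,t})u|\le C\sum_{e\in\{a,\tilde a\}}\big(E^e[u(X_t)^2;H>0]\big)^{1/2}(E^eH)^{1/2}.$$

*Proof.* Let $Z$ be the density of the first path law with respect to the second. Since $|Z-1|\le(Z+1)(1\wedge|\log Z|)$, the left side is at most
$$\sum_eE^e\big[|u(X_t)|\,(1\wedge|\log Z|)\big].$$
Under either law, $\log Z=\mathcal M_t\pm\frac12[\mathcal M]_t$ for a continuous local martingale $\mathcal M$ started at zero with $[\mathcal M]_t\le\Lambda H$. Thus
$$1\wedge|\log Z|\le|\mathcal M_t|+[\mathcal M]_t^{1/2}.$$
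The right side vanishes on $\{H=0\}$ and has second moment at most $4\Lambda E^eH$. Apply Cauchy–Schwarz. ∎

The next lemma adapts known coupling arguments [7, 10] to time-dependent drifts.

**Lemma 6 (loss of memory).** Let $\xi=(\delta_x-\delta_0)P^a_{s,s+T}$. Under (P),
$$\|\xi\|_j\le C\langle x\rangle^j\min\Big\{1,\frac{\langle x\rangle}{\sqrt{1+T}}\Big\}^{k-j},\qquad0\le j\le k.\tag{9}$$
Under (S), there is $c_0>0$ such that
$$|\xi|(V^{1/2})\le CV(x)e^{-2c_0T^\rho}.\tag{10}$$

*Proof.* Let $P$ be the kernel over any time interval of length one.

*Local overlap.* We show that for every $R$ there is $\zeta>0$ such that
$$\|\delta_xP-\delta_yP\|_0\le2(1-\zeta),\qquad |x|,|y|\le R.\tag{11}$$
Let $Q_x$ be the law of the driftless diffusion. Since $A$ is Lipschitz and uniformly elliptic, its transition density has a Gaussian lower bound [1]. So for some $c_R>0$ and all $|x|\le R$, the measure $Q_x(X_1\in\cdot)$ dominates $4c_R$ times the uniform law on the unit ball.

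Choose $R'$ so that the $Q_x$-probability of leaving the ball of radius $R'$ by time one is at most $c_R$. Given a Borel set $F$, let $F'\in\{F,F^c\}$ cover at least half of the unit ball. The event that $X_1\in F'$ and no exit occurs has $Q_x$-probability at least $c_R$. Girsanov's theorem and Cauchy–Schwarz give
$$P(x,F')\ge c_R^2e^{-\Lambda B(R')^2}=:\zeta\qquad\text{for all }|x|\le R.$$
This proves (11).

*One coupling step.* By (8), for small $\eta>0$ we have $(\partial_t+\mathcal L)(V+\eta t\psi)\le C_0$ for $0\le t\le1$. Hence $U=V+\eta\psi$ satisfies
$$PU\le U-\eta\psi+C_0.$$
Choose $R$ so that $\eta\psi\ge4C_0$ for $|x|>R$. Take $\zeta$ from (11), and set
$$D(x,y)=\big(2C_0/\zeta+U(x)+U(y)\big)1_{x\ne y}.$$
For $x\ne y$, a maximal coupling $(X',Y')$ of $\delta_xP$ and $\delta_yP$ satisfies
$$ED(X',Y')\le D(x,y)-\tfrac\eta2\big(\psi(x)+\psi(y)\big).$$
Indeed, the term $2C_0$ is absorbed by (11) if both points lie in the ball of radius $R$, and by the choice of $R$ otherwise.

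Under (P), let $\varphi(u)=cu^{1-2/k}$. Under (S), let $\varphi(u)=cu/\log^\beta(u+e^{\beta+1})$, where $\beta=(2-2p)/p$. Both functions are increasing and concave and vanish at zero. We have $D\le C(V(x)+V(y))$ and $\varphi(V)\le Cc\,\psi$. For small $c$ it follows that
$$ED(X',Y')\le D(x,y)-\varphi(D(x,y)).$$
This also holds for $x=y$.

*Iteration.* Start the two processes at $x$ and $0$. Run them independently for time $T-\lfloor T\rfloor$, and then couple them maximally at each unit step. Let $D_n$ be the value of $D$ after $n$ steps. By (8), $ED_0\le CV(x)$.

Put $\Psi(u)=u+\varphi(u)$. Its iterates $\Psi^n$ are increasing and concave, and $\Psi(u-\varphi(u))\le u$. By Jensen's inequality, $\Psi^n(D_n)$ is a supermartingale. Also $\Psi^n(u)\ge u$, and $D\ge1$ off the diagonal. With $n=\lfloor T\rfloor$ we obtain
$$|\xi|(V)\le CV(x),\qquad\|\xi\|_0\le\min\{2,\,CV(x)/\Psi^n(1)\}.$$
For $u\ge1$, one application of $\Psi$ increases $u^{2/k}$ under (P), or $\log^{1+\beta}(u+e^{\beta+1})$ under (S), by at least a fixed positive amount. So $\Psi^n(1)\ge c(1+n)^{k/2}$, or $\Psi^n(1)\ge ce^{cn^\rho}$, respectively. Hölder's inequality now gives (9) and (10). ∎

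**Lemma 7 (uniform tails).** For all $t\ge0$ and $R\geq1$,
$$\delta_0P^a_{0,t}(\langle x\rangle\ge R)\le CR^{-\alpha}\quad\text{under (P)},\qquad \delta_0P^a_{0,t}(V^2)\le C\quad\text{under (S)}.$$

*Proof.* For $T\ge1$, put $t_n=(t-nT)_+$. Then
$$\delta_0P_{0,t}=\delta_0P_{t_1,t}+\sum_{n\ge1:\ t_n>0}(\delta_0P_{t_{n+1},t_n}-\delta_0)P_{t_n,t}.\tag{12}$$
Under (S), take $T=1$ and apply (8) and (10) with $V^4$ in place of $V$. The first term has bounded $V^2$-weighted norm, and the $n$-th summand has norm at most $Ce^{-cn^\rho}$. This proves the claim.

Under (P), fix $t_*<\infty$. Let $\Theta$ be the supremum of $R^\alpha\,\delta_0P^a_{0,t}(\langle x\rangle\ge R)$ over $a\in\mathcal B$, $R\ge1$ and $t\le t_*$. By (4), $1\le\Theta<\infty$. Using the definition of $\Theta$ below $\sqrt T$ and (5) above it, we get for $t\le t_*$
$$\delta_0P_{t_{n+1},t_n}(\langle x\rangle^k)\le C\Theta\int_0^{\sqrt T}u^{k-1-\alpha}du+CT\int_{\sqrt T}^\infty u^{k-3-\alpha}du\le C\Theta T^{(k-\alpha)/2}.$$
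By (9), the $n$-th summand in (12) therefore has total variation at most $C\Theta n^{-k/2}T^{-\alpha/2}$. This is summable because $k>2$.

Take $T=\ell R^2$ with $\ell\ge1$. By (5), the first term of (12) gives the set $\{\langle x\rangle\ge R\}$ mass at most $C\ell R^{-\alpha}$. Hence
$$\Theta\le C\ell+C\ell^{-\alpha/2}\Theta.$$
For a large fixed $\ell$, this bounds $\Theta$ independently of $t_*$. ∎

Define the rate function
$$w(t)=(1+t)^\gamma,\ \ \gamma=\frac{\alpha-m}2,\quad\text{under (P)};\qquad w(t)=e^{c_0t^\rho}\quad\text{under (S)}.$$

**Corollary 8.** A time-independent $a\in\mathcal B$ has a unique invariant law $\pi^a$. This law satisfies the bounds of Lemma 7, and $\|\delta_0P^a_{0,t}-\pi^a\|_m\le C/w(t)$.

*Proof.* Lemmas 6 and 7, with (7), give $\|\delta_0P_{0,t+s}-\delta_0P_{0,t}\|_m\le C/w(t)$ for all $s\geq0$. So the limit exists, is invariant, and inherits the bounds. For any law $\nu$, Lemma 6 and dominated convergence give $\|(\nu-\delta_0)P_{0,t}\|_0\to0$. This proves uniqueness. ∎

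## 3. The response estimate

**Proposition 9.** Assume either (S), or (P) together with $m<\alpha$ and (2). Suppose $a,\tilde a\in\mathcal B$ and
$$|a-\tilde a|(s,x)\le G\,\omega(\langle x\rangle)/w(s)\qquad\text{for }s\le t.$$
Then $\|\delta_0P^a_{0,t}-\delta_0P^{\tilde a}_{0,t}\|_m\le CG/w(t)$.

*Proof.* Let $|f|\le\langle x\rangle^m$ and $R\ge1$. Put $N=\lfloor t/R^2\rfloor$ and $s_n=\min(nR^2,t)$. Telescoping gives
$$\delta_0(P^a_{0,t}-P^{\tilde a}_{0,t})f=\sum_{n=0}^N\nu_n\big(P^a_{s_n,s_{n+1}}-P^{\tilde a}_{s_n,s_{n+1}}\big)u_n,\tag{13}$$
where
$$\nu_n=\delta_0P^{\tilde a}_{0,s_n},\qquad u_n=P^a_{s_{n+1},t}f-P^a_{s_{n+1},t}f(0).$$
We apply Lemma 5 to each term, writing $H_n$ for the corresponding $H$. Both laws in that lemma come from processes started at the origin at time zero with drifts in $\mathcal B$. So (6) and Lemma 7 apply to both. Below, $E$ and $P$ refer to either law.

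**Case (S).** Take $R=1$. By (10), $|u_n|\le CVe^{-2c_0(N-n)^\rho}$. By Lemma 7, $EV(X_{s_{n+1}})^2\le C$ and $EH_n\le CG^2/w(n)^2$. So the $n$-th term is at most $CGe^{-2c_0(N-n)^\rho}/w(n)$. Since $w(t)\le Cw(n)e^{c_0(N-n)^\rho}$, the sum is at most $CG/w(t)$.

**Case (P), one shell.** Suppose first that $a=\tilde a$ outside $\{R\le\langle x\rangle<2R\}$. Put $\theta=(k-m)/2$. The choice of $k$ gives $\theta>\max(1,\gamma)$.

By (9),
$$|u_n(x)|\le CR^m(1+\langle x\rangle/R)^k(N-n+1)^{-\theta}.\tag{14}$$
For $N-n\ge2$ this uses $t-s_{n+1}\ge(N-n+1)R^2/3$. For $N-n\le1$ it follows from $|u_n|\le C\langle x\rangle^m$.

Let $\tau$ be the first time $v\ge s_n$ at which $R\le\langle X_v\rangle\le2R$. Then $\{H_n>0\}\subset\{\tau\le s_{n+1}\}$. By (5), Lemma 7 and (7),
$$P(\tau\le s_{n+1})\le\int\min\{1,\langle x\rangle/R\}^{\alpha+2}d\nu_n+CR^{-\alpha}\le CR^{-\alpha}.$$
On this event, $\langle X_\tau\rangle\le2R$ and $s_{n+1}-\tau\le R^2$. The strong Markov property and (4) therefore bound the conditional expectation of $(1+\langle X_{s_{n+1}}\rangle/R)^{2k}$ by a constant. With (14), this gives
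$$E[u_n(X_{s_{n+1}})^2;H_n>0]\le CR^{2m-\alpha}(N-n+1)^{-2\theta}.\tag{15}$$

Next,
$$\begin{aligned}EH_n&\le CG^2\omega(R)^2\int_{s_n}^{s_{n+1}}(1+v)^{-2\gamma}P(\langle X_v\rangle\ge R)\,dv\\&\le CG^2\omega(R)^2R^{2-\alpha}\big((n+1)R^2\big)^{-2\gamma}.\end{aligned}\tag{16}$$
For $n\ge1$, the last step is Lemma 7. For $n=0$, take an integer $J\ge2\gamma$. Then (6) gives $P(\langle X_v\rangle\ge R)\le C(1+v)^JR^{-\alpha-2J}$, and we use $1+v\le2R^2$.

By Lemma 5, (15) and (16), the absolute value of (13) is at most
$$CG\,\omega(R)R^{1+m-\alpha}R^{-2\gamma}\sum_{n=0}^N(n+1)^{-\gamma}(N-n+1)^{-\theta}.$$
The sum is at most $C(N+1)^{-\gamma}$. For the terms with $n\ge N/2$ this follows from $\theta>1$. Each remaining term is at most $C(N+1)^{-\gamma}(n+1)^{-\theta}$, because $\theta>\gamma$. Since $(N+1)R^2\ge(1+t)/2$, we conclude that
$$\|\delta_0P^a_{0,t}-\delta_0P^{\tilde a}_{0,t}\|_m\le C\,\omega(R)R^{1+m-\alpha}\,G/w(t).\tag{17}$$

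**Case (P), all shells.** Let $a_i$ equal $a$ on $\{\langle x\rangle<2^i\}$ and $\tilde a$ elsewhere. Then $a_i\in\mathcal B$ and $a_0=\tilde a$. Estimate (17) applies to the pair $(a_{i+1},a_i)$ with $R=2^i$. By (2) and the regularity of $\omega$,
$$\sum_{i\ge0}\omega(2^i)2^{i(1+m-\alpha)}<\infty.$$
Hence $\|\delta_0P^{a_i}_{0,t}-\delta_0P^{\tilde a}_{0,t}\|_m\le CG/w(t)$ for every $i$.

The processes with drifts $a_i$ and $a$ agree in law until $\langle X\rangle$ reaches $2^i$. So $\delta_0P^{a_i}_{0,t}\to\delta_0P^a_{0,t}$ in total variation. Lower semicontinuity of $\|\cdot\|_m$ finishes the proof. ∎

## 4. Proof of Theorems 1 and 3

**Well-posedness.** Let $\mu_0\in\mathcal P_{m+q}$ and $T\le1$. The weakly continuous flows $(\nu_t)_{t\le T}$ that are bounded in $\|\cdot\|_m$ form a complete space under $\sup_t\|\cdot\|_m$. Map such a flow to $(\mu_0P^a_{0,t})_{t\le T}$, where $a(t,x)=b(x,\nu_t)$.

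For two flows, Lemma 5 and (4) give
$$\|\delta_x(P^a_{0,t}-P^{\tilde a}_{0,t})\|_m\le C\kappa\sqrt T\,\langle x\rangle^{m+q}\sup_{s\le T}\|\nu_s-\tilde\nu_s\|_m.$$
Integrating against $\mu_0$ shows that the map is a contraction for small $T$. By (4), the $(m+q)$-th moment of a solution is bounded a priori on bounded time intervals. The construction can therefore be iterated to give a global solution, unique in law.

**Invariant law.** Put $\Gamma(\mu)=\pi^{b(\cdot,\mu)}$. The invariant laws of (1) are exactly the fixed points of $\Gamma$. Apply Proposition 9 to $b(\cdot,\mu)$ and $b(\cdot,\nu)$ with $G=\kappa\|\mu-\nu\|_mw(t)$, and let $t\to\infty$. By Corollary 8,
$$\|\Gamma(\mu)-\Gamma(\nu)\|_m\le C_1\kappa\|\mu-\nu\|_m,$$
where $C_1$ is the constant of Proposition 9. Set $\kappa_0=1/(2C_1)$. Banach's fixed point theorem gives a unique invariant law $\pi\in\mathcal P_m$.

**Convergence.** Given a solution, put $a(t,x)=b(x,\mu_t)$, $\tilde a(x)=b(x,\pi)$ and $e(t)=\|\mu_t-\pi\|_m$. The function $e$ is locally bounded by (4). Write
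$$\mu_t-\pi=(\mu_0-\delta_0)P^a_{0,t}+\delta_0(P^a_{0,t}-P^{\tilde a}_{0,t})+(\delta_0P^{\tilde a}_{0,t}-\pi).$$
The first and last terms have total norm at most
$$F(t):=\|(\mu_0-\delta_0)P^a_{0,t}\|_m+C/w(t).$$
Apply Proposition 9 to the middle term, with $G=\kappa\sup_{s\le t}w(s)e(s)$. This gives
$$w(t)e(t)\le w(t)F(t)+\tfrac12\sup_{s\le t}w(s)e(s).$$
Taking suprema and absorbing the last term,
$$e(t)\le\frac2{w(t)}\sup_{s\le t}w(s)F(s).\tag{18}$$

Under (P), estimate (9) and dominated convergence show that $F$ is bounded and tends to zero. The same holds under (S), because (S) implies (P) for any $\alpha$ after enlarging $M$. Since $w\uparrow\infty$, (18) gives $e(t)\to0$.

In Theorem 1(c), estimates (9) and (7) give $F(s)\le CK(1+s)^{-(l-m)/2}$. In Theorem 3, estimate (10) gives $F(s)\le C\mu_0(V)/w(s)$. Substituting these bounds into (18) proves both rates. ∎

## 5. Proof of Theorem 2

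Let $b_1=-\frac{d+\alpha}2\nabla\log\langle x\rangle$. It satisfies (P) with $M=2$, and its invariant law is $\pi_0(dx)\propto\langle x\rangle^{-d-\alpha}dx$. Note that $\pi_0\in\mathcal P_m$ only when $m<\alpha$, so that hypothesis of Theorem 1 is also necessary.

**(a)** Define
$$h(x)=\int_1^{\langle x\rangle}\omega(R)\,dR,\qquad f(x)=\langle x\rangle^m-\langle x\rangle^{-1},$$
$$\chi(\mu)=\min\{1,(\pi_0(f)-\mu(f))_+\},\qquad b_2(x,\mu)=-\chi(\mu)\nabla h(x).$$
We have $0\le f\le\langle x\rangle^m$, $|\nabla h|\le\omega(\langle x\rangle)$, and $x\cdot b_2\le0$ for $|x|\ge2$. So (P) and (L) hold as claimed.

For $z\ge0$, the law $\pi_z\propto e^{-2zh}\pi_0$ is invariant for the gradient drift $b_1-z\nabla h$. It is therefore invariant for (1) whenever
$$z=\varepsilon\chi(\pi_z).\tag{19}$$
One solution is $z=0$.

The function $\Phi(z)=\pi_0(f)-\pi_z(f)$ is continuous on $[0,\infty)$, and for $z>0$
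$$\Phi'(z)=\iint(f(x)-f(y))(h(x)-h(y))\,\pi_z(dx)\pi_z(dy).$$
The integrand is nonnegative, because $f$ and $h$ are increasing functions of $\langle x\rangle$. For $|y|\le2$ and $|x|\ge3$, it is at least $c|x|^m\int_2^{|x|}\omega$. By Fatou's lemma and Tonelli's theorem,
$$\liminf_{z\downarrow0}\Phi'(z)\ge c\int_3^\infty u^{m-\alpha-1}\int_2^u\omega(R)\,dR\,du\ge c\int_3^\infty\omega(R)R^{m-\alpha}dR=\infty.$$
Thus $\varepsilon\chi(\pi_z)>z$ for small $z>0$, while $\varepsilon\chi(\pi_z)<z$ for $z>\varepsilon$. By continuity, (19) has a positive solution. This gives a second invariant law.

**(b)** Take $b=b_1$ and $\mu_0=\delta_0$. For $R\ge2$ we have $\pi_0(|x|> R)=cR^{-\alpha}$. By (6), $\mu_t(|x|> R)\le C(1+t)R^{-\alpha-2}$. Choosing $R$ to be a large fixed multiple of $\sqrt{1+t}$ gives
$$\|\mu_t-\pi_0\|_m\ge\tfrac c2R^{m-\alpha}\ge c'(1+t)^{-(\alpha-m)/2}.\qquad∎$$

For $m=0$, $\omega=1$ and $\alpha\le1$, the function $f$ is bounded and Lipschitz. The example then satisfies every hypothesis of [5, Theorem 3.1] except its confinement condition. So the loss of uniqueness is not caused by rough coefficients.

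## 6. Proof of Theorem 4

For small $\varepsilon$, condition (S) holds with $p=1$ and $r/2$ in place of $r$. We use Section 2 with $m=2$ and $\lambda\le1$. Constants may now also depend on $L$ and $\|b_2\|_\infty$.

Fix $\nu\in\mathcal P_2$. Put $\bar a=b(\cdot,\nu)$ and $\pi=\pi^{\bar a}$, and let $P_t$ be the corresponding semigroup. All $L^s$ norms of functions on $\mathbb R^d$ refer to $\pi$, and all constants are independent of $\nu$.

**Step 1: a transport inequality.** We show that for every probability density $f$ with respect to $\pi$,
$$W_2(f\pi,\pi)\le C\|f-1\|_{L^4}.\tag{20}$$
By elliptic regularity [2], $\pi$ has a positive density $\varrho$, which lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$ and solves
$$\tfrac12\Delta\varrho-\bar a\cdot\nabla\varrho-(\operatorname{div}\bar a)\varrho=0.$$
Rescale the ball of radius $1/\langle x\rangle$ about $x$ to unit size. The coefficients are then bounded uniformly in $x$. Harnack's inequality and the interior $W^{2,s}$ estimate with $s>d$ [9, Theorems 8.20 and 9.11] give $|\nabla\log\varrho|\le C\langle x\rangle$.

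The time reversal of the stationary process is a diffusion with drift $\hat a=-\bar a+\nabla\log\varrho$ [11]. Following Lyons and Zheng [13], apply Itô's formula to $\phi\in C_c^\infty$ in both time directions and subtract:
$$2(\phi(X_1)-\phi(X_0))=\mathcal M-\hat{\mathcal M}+\int_0^1\big((\bar a-\hat a)\cdot\nabla\phi\big)(X_s)\,ds.$$
Here $E\mathcal M^2=E\hat{\mathcal M}^2=\|\nabla\phi\|_{L^2}^2$. Corollary 8 gives $\|\bar a-\hat a\|_{L^6}\le C$. By the Hölder and Jensen inequalities,
$$\|\phi-P_1\phi\|_{L^{3/2}}\le C\|\nabla\phi\|_{L^2}.$$

By (10), the operator $P_n-\pi$ has norm at most $Ce^{-cn}$ from $L^\infty$ to $L^1$. It has norm at most 2 on $L^{11/8}$. By Riesz–Thorin interpolation, its norm from $L^{3/2}$ to $L^{4/3}$ is at most $Ce^{-cn/12}$. Since $\phi-\pi(\phi)=\sum_{n\ge0}(P_n-\pi)(\phi-P_1\phi)$, we get
$$\|\phi-\pi(\phi)\|_{L^{4/3}}\le C\|\nabla\phi\|_{L^2}.$$
This extends to all $\phi$ with $\nabla\phi\in L^2$ by truncation and mollification. Peyre's inequality [14] states that
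$$W_2(f\pi,\pi)\le2\sup\{\pi(\phi\,(f-1)):\|\nabla\phi\|_{L^2}\le1\}.$$
Hölder's inequality now gives (20).

**Step 2: response in $L^4$.** Let $a\in\mathcal B$ satisfy $|a(s,\cdot)-\bar a|\le g(s)\le2\varepsilon\|b_2\|_\infty$. Put $t_n=(t-n)_+$ and $g_n=\sup_{[t_{n+1},t_n]}g$. Let $f_n$ be the density of $\pi P^a_{t_n,t}$ with respect to $\pi$, so $f_0=1$.

For $t_n>0$,
$$(f_{n+1}-f_n)\pi=\pi\big(P^a_{t_{n+1},t_n}-P^{\bar a}_{t_{n+1},t_n}\big)P^a_{t_n,t}.$$
Lemma 5 and (10), together with $\pi(V^2)\le C$ and $\mathcal LV^2\le C$, give
$$\|f_{n+1}-f_n\|_{L^1}\le Cg_ne^{-cn}.$$

Let $Z_{s,s'}$ be the Girsanov density that changes $\bar a$ to $a$ on $[s,s']$. Under the stationary process,
$$(f_{n+1}-f_n)(X_t)=E[(Z_{t_{n+1},t_n}-1)Z_{t_n,t}\mid X_t].$$
Because the drift difference is bounded, $E|Z_{t_{n+1},t_n}-1|^8\le Cg_n^8$ and $E[Z_{t_n,t}^8\mid\mathcal F_{t_n}]\le e^{C\varepsilon^2n}$. Hence
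$$\|f_{n+1}-f_n\|_{L^8}\le Cg_ne^{C\varepsilon^2n}.$$

Now use $\|\cdot\|_{L^4}\le\|\cdot\|_{L^1}^{1/7}\|\cdot\|_{L^8}^{6/7}$. For small $\varepsilon$, this gives $\|f_{n+1}-f_n\|_{L^4}\le Cg_ne^{-2c_1n}$ with a fixed $c_1\in(0,c_0]$. Sum over $n$ and apply (20). With $\mathsf d(\mu,\nu)=W_2(\mu,\nu)+\|\mu-\nu\|_0$, we obtain
$$\mathsf d(\pi P^a_{0,t},\pi)\le C\sup_{s\le t}e^{-c_1(t-s)}g(s).\tag{21}$$

**Step 3: conclusion.** Maximal coupling gives $W_2(\mu,\nu)^2\le2\|\mu-\nu\|_2$. Take $a=b(\cdot,\mu)$ in (21) and let $t\to\infty$. This yields
$$W_2(\Gamma(\mu),\Gamma(\nu))\le C\varepsilon W_2(\mu,\nu).$$
So for small $\varepsilon$ there is a unique invariant law $\pi$.

Finally, take $\nu=\pi$ and $a(t,x)=b(x,\mu_t)$. By (10) and (21),
$$\mathsf d(\mu_t,\pi)\le C\mu_0(V)e^{-c_1t}+C\varepsilon\sup_{s\le t}e^{-c_1(t-s)}\mathsf d(\mu_s,\pi).$$
For $C\varepsilon\le\frac12$, the last term is absorbed as in (18). ∎
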